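\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}

\newcommand{\bbp}{\mathbb P}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\chit}{\chi_{\rm top}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Irreducible plane curves with triple points]
{The genus bound for irreducible plane curves with ordinary triple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An irreducible plane curve of degree $d$ has at most $(d-1)(d-2)/6$ triple points.
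For every $d\ge 2$ we construct an irreducible complex plane curve of degree $d$ with
$\lfloor (d-2)(d-3)/6\rfloor$ ordinary triple points and no other singularity.
We also show that every number of triple points up to $d^2/6-2d^{3/2}$ occurs.
This solves the existence problem for such curves asymptotically.
Combined with Miyaoka's inequality, it shows that the node and the ordinary triple point are the only
simple singularities for which the genus bound is asymptotically sharp.
As a consequence, the infimum of the $H$-constants of irreducible plane curves with
points of multiplicity at most three is $-3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study how many ordinary triple points an irreducible plane curve can have.
This section describes the problem, our results and the method.
The ground field is $\mathbb C$.

\subsection{The existence problem}
It is a classical question which collections of singularities occur on irreducible plane curves
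of a given degree; see the book \cite{gls18} and the survey \cite{gs21}.
The basic obstruction is the genus formula. If an irreducible curve of degree $d$ has $N$ singular points,
each with delta invariant $\delta$, then
\begin{equation}\label{eqgenus}
\delta N\le \frac{(d-1)(d-2)}{2}.
\end{equation}
For nodes there is no further obstruction, by a theorem of Severi \cite[Anhang F]{severi}.
The next ordinary singularity is the triple point $D_4$, which consists of three smooth branches
with distinct tangents and has $\delta=3$.

\begin{problem}\label{problem}
For which pairs $(d,N)$ is there an irreducible plane curve of degree $d$ whose singularities are exactly
$N$ ordinary triple points? In particular, how does the largest such $N$ grow with $d$?
\end{problem}

We denote this largest number by $T(d)$.

\subsection{Progress on the existence problem}
Curves with nodes, cusps and ordinary triple points were studied by Gradolato and Mezzetti \cite{gm85}.
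For arbitrary singularities, Greuel, Lossen and Shustin \cite{gls98} found sufficient conditions
of the right order $d^2$. Better constants come from patchworking; see Shustin and Westenberger \cite{sw04}
and \cite{gls18}. These theorems produce equisingular families of the expected dimension.
A triple point imposes four conditions, so in such a family
\begin{equation}\label{eqexpected}
N\le \frac{d(d+3)}{8}.
\end{equation}
The range between $d^2/8$ and the genus bound $d^2/6$ is therefore out of their reach.

Beyond the expected range, most attention has gone to cusps.
Hirano \cite{hirano} and Calabri, Paccagnan and Stagnaro \cite{cps14} used ramified coverings of the plane
to construct curves with many cusps. Their constants remain below the upper bound of Langer \cite{langer03}.

For reducible curves the answer for triple points is well known.
If $Z$ is a subgroup of order $d$ of a smooth cubic, the $d$ lines dual to the points of $Z$
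have $d^2/6-O(d)$ triple points.
The contrast with irreducible curves can be expressed by the $H$-constant of \cite{bauer15}.
For a reduced curve $C$ of degree $d$ whose singular points have multiplicities $m_1,\dots,m_s$, with $s\ge1$, it is
$$H(C)=\frac{d^2-\sum m_i^2}{s}.$$
For the arrangements above $H$ tends to $-3$, and for Roulleau's configurations of cubics \cite{roulleau17}
it tends to $-4$. For rational nodal curves it tends only to $-2$, from above.
Harbourne \cite{harbourne18} asked whether an irreducible curve can have $H(C)\le -2$; see also \cite{dhs22}.
For curves with only triple points, this amounts to asking whether $N$ can reach $d^2/7$.

\subsection{Main results}
Our first result determines $T(d)$ up to a linear term.

\begin{thm}\label{mainthm1}
For every $d\ge2$,
$$\left\lfloor\frac{(d-2)(d-3)}{6}\right\rfloor\le T(d)\le\left\lfloor\frac{(d-1)(d-2)}{6}\right\rfloor .$$
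In particular, $T(d)/d^2$ tends to $1/6$.
\end{thm}

The triple points of these curves do not impose independent conditions when $d$ is large,
so one cannot simply smooth them one at a time, as Severi did for nodes.
Nevertheless almost all smaller numbers occur.

\begin{thm}\label{mainthm2}
If $d\ge 1$ and $N$ are integers with
$$0\le N\le \frac{d^2}{6}-2d^{3/2},$$
then there is an irreducible plane curve of degree $d$ with exactly $N$ ordinary triple points and no other singularity.
\end{thm}

Thus the necessary condition \eqref{eqgenus} is sufficient up to a term of lower order.
This settles the asymptotic form of Problem \ref{problem}.

Among simple singularities no further case behaves in this way.
For a type $\mathsf S$ in the list $A_k$, $D_k$, $E_6$, $E_7$, $E_8$, let $N_{\mathsf S}(d)$ be the largest number of
singular points on an irreducible plane curve of degree $d$ all of whose singularities have type $\mathsf S$.

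\begin{thm}\label{mainthm3}
Let $\mathsf S$ be a simple singularity with delta invariant $\delta$. Then
$$\limsup_{d\to\infty}\frac{N_{\mathsf S}(d)}{d^2}=\frac1{2\delta}$$
if and only if $\mathsf S$ is $A_1$ or $D_4$.
\end{thm}

The new case in Theorem \ref{mainthm3} is $D_4$. The case $A_1$ is Severi's theorem.
The other types are excluded by Miyaoka's inequality \cite{miyaoka84},
applied to double planes as in Hirzebruch \cite{hirzebruch86}.

The curves of Theorem \ref{mainthm1} give examples for Harbourne's question with the mildest possible
singularities, since a curve with only double points has $H>-2$.

\begin{cor}\label{corH}
For every $d\ge35$ there is an irreducible plane curve $C$ of degree $d$, with only ordinary triple points,
such that $H(C)<-2$. The infimum of $H(C)$ over all singular irreducible plane curves with multiplicities
at most three is $-3$.
\end{cor}

The asymptotic statement also holds on every polarized surface.

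\begin{cor}\label{corsurface}
Let $L$ be a very ample divisor on a smooth projective surface $X$. The largest number of singular points
on an irreducible curve in $|dL|$ with only ordinary triple points is $d^2L^2/6+O(d)$.
\end{cor}

\subsection{The main idea of proofs}
Regard $\bbp^2$ as the space of unordered pairs of points of $\bbp^1$.
A rational function $\rho$ of degree $d+1$ defines a plane curve $C_\rho$ of degree $d$ by the equation
$$\frac{\rho(x)-\rho(y)}{x-y}=0 .$$
These are the Poncelet curves of Darboux; see \cite{trautmann88}.
Two critical points of index three with the same critical value give an ordinary triple point of $C_\rho$.
The idea of creating singularities through coinciding critical values goes back to Chmutov.
Labs \cite{labs06} combined it with the Riemann existence theorem for hypersurfaces with separated variables.

The best count comes from Latt\`es maps of type $(3,3,3)$, whose critical points all have index three and lie in three fibres.
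For those maps, however, $C_\rho$ splits into curves of genus at most one.
We give up one critical point of index three and allow two simple ones in its place.
A short identity in the symmetric group shows that such functions exist in every degree and have full monodromy.
Full monodromy makes $C_\rho$ irreducible, while the change costs only $O(d)$ triple points.
The same identity lets us move critical points to new fibres, and this gives Theorem \ref{mainthm2}.

\subsection{Further perspectives}
We do not determine $T(d)$ exactly: the two bounds in Theorem \ref{mainthm1} differ by about $d/3$.
For ordinary quadruple points our method falls short of the genus bound $d^2/12$.
It gives irreducible curves with $(11/144-o(1))d^2$ such points (Proposition \ref{prophigher}).
We also do not know whether the genus bound is asymptotically sufficient when nodes and triple points
are prescribed in an arbitrary proportion.

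\medskip
Section \ref{secprelim} recalls the facts we need on singularities and coverings.
Section \ref{secponcelet} describes the curve $C_\rho$.
In Section \ref{secproofs} we deduce the main results from an existence theorem for rational functions
and an inequality of Miyaoka--Yau type.
These two are proved in Sections \ref{seccovers} and \ref{secmiyaoka}.
Section \ref{secexamples} contains an example and a bound for points of higher multiplicity.

\section{Preliminaries}\label{secprelim}

\subsection{Simple singularities}
Let $f(u,v)=0$ be a simple curve singularity of type $\mathsf S$, with Milnor number $\mu$,
delta invariant $\delta$ and $r$ branches. Then $r\le3$, and Milnor's formula gives $\mu=2\delta-r+1$.
The surface $w^2=f(u,v)$ has a rational double point $\mathbb C^2/G$ of the same type,
where $G\subset\mathrm{SL}_2(\mathbb C)$ is finite and non-trivial. We put
\begin{equation}\label{eqnu}
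\nu(\mathsf S)=\mu+1-\frac1{|G|}=2\delta-r+2-\frac1{|G|}.
\end{equation}
Here $\mu+1$ is the Euler number of the exceptional curve of the minimal resolution.
For $D_k$ one has $|G|=4(k-2)$.

\subsection{Coverings of the line}
For a permutation $\sigma\in\Sn_n$, let $\ind\sigma$ be $n$ minus the number of its orbits.
Permutations are composed from right to left.
We write $e(x)$ for the ramification index of a rational function at a point $x$.
The Riemann existence theorem (see \cite{volklein}), together with the Hurwitz formula, gives the following.

\begin{theorem}\label{thmriemann}
Let $\sigma_1,\dots,\sigma_s\in\Sn_n$ generate a transitive subgroup, and assume that
$$\sigma_1\cdots\sigma_s=1,\qquad \sum_{i=1}^s\ind\sigma_i=2n-2 .$$
Let $b_1,\dots,b_s\in\bbp^1$ be distinct. Then there is a rational function $\rho:\bbp^1\to\bbp^1$ of degree $n$,
unramified outside the $b_i$, with monodromy group $\langle\sigma_1,\dots,\sigma_s\rangle$,
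whose ramification indices over $b_i$ are the cycle lengths of $\sigma_i$.
Conversely, every rational function of degree $n$ arises from such a tuple.
\end{theorem}

\subsection{The plane as a symmetric square}\label{secsym}
The map
$$\pi:\bbp^1\times\bbp^1\longrightarrow\bbp^2,\qquad
([x_0:x_1],[y_0:y_1])\longmapsto[x_0y_0:x_0y_1+x_1y_0:x_1y_1],$$
is the quotient by the exchange of the two factors.
It is \'etale outside the diagonal, and it maps the diagonal onto a smooth conic $Q$.
Every symmetric form of bidegree $(d,d)$ is the pull-back of a unique ternary form of degree $d$.
If $u$ and $v$ are the two copies of one local coordinate centred at $x\in\bbp^1$,
then $u+v$ and $uv$ are local coordinates on $\bbp^2$ centred at $\pi(x,x)$.

\section{The plane curve attached to a rational function}\label{secponcelet}
Let $\rho=A/B$, where $A$ and $B$ are coprime binary forms of degree $d+1\ge2$. The quotient
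$$\Phi(x,y)=\frac{A(x)B(y)-A(y)B(x)}{x_0y_1-x_1y_0}$$
is a non-zero symmetric form of bidegree $(d,d)$.
Let $\Gamma_\rho\subset\bbp^1\times\bbp^1$ be its divisor of zeros.

\begin{definition}
The \emph{Poncelet curve} $C_\rho$ of $\rho$ is the plane curve of degree $d$ with $\pi^*C_\rho=\Gamma_\rho$.
\end{definition}

\begin{proposition}\label{proplocal}
The curve $C_\rho$ is reduced, and the following hold.

{\rm(i).} For $x\ne y$, the point $\pi(x,y)$ lies on $C_\rho$ if and only if $\rho(x)=\rho(y)$.
In that case the germ of $C_\rho$ there is isomorphic to $u^{e(x)}=v^{e(y)}$.

{\rm(ii).} The point $\pi(x,x)$ lies on $C_\rho$ if and only if $e(x)\ge2$.
If $e(x)$ is $2$ or $3$, it is a smooth point of $C_\rho$.
\end{proposition}

\begin{proof}
The numerator of $\Phi$ is the pull-back under $\rho\times\rho$ of the equation of the diagonal.
Hence it vanishes at $(x,y)$ exactly when $\rho(x)=\rho(y)$. Assume this, and let $t$ be a local coordinate
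centred at the common value. Choose local coordinates $u$ at $x$ and $v$ at $y$ in which $t\circ\rho$ equals
$u^{e(x)}$ and $v^{e(y)}$ respectively. Up to a unit, the numerator is then $u^{e(x)}-v^{e(y)}$.

If $x\neq y$, the denominator is a unit and $\pi$ is a local isomorphism. This proves (i).

If $x=y$, we take the same coordinate on both factors. Up to a unit, $\Phi$ equals $(u^e-v^e)/(u-v)$, where $e=e(x)$.
This vanishes at the origin exactly when $e\ge2$. For $e=2$ and $e=3$ it is
$$u+v\qquad\text{and}\qquad (u+v)^2-uv$$
respectively. Both define smooth curves in the coordinates $u+v$, $uv$ of Section \ref{secsym}. This proves (ii).

All these local equations of $\Gamma_\rho$ are square-free. So $\Gamma_\rho$ is reduced, and therefore so is $C_\rho$.
\end{proof}

The next criterion is classical; see Fried \cite{fried70}. We include its short proof.

\begin{proposition}\label{propirred}
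If the monodromy group of $\rho$ is doubly transitive, then $C_\rho$ is irreducible.
\end{proposition}

\begin{proof}
The morphism $\Gamma_\rho\to\bbp^1$, $(x,y)\mapsto\rho(x)=\rho(y)$, has finite fibres.
Hence every component of $\Gamma_\rho$ dominates $\bbp^1$.
Over the complement of the critical values of $\rho$, this morphism is an unramified covering.
By Proposition \ref{proplocal}, its fibre over $b$ is the set of ordered pairs of distinct points of $\rho^{-1}(b)$.
The monodromy acts transitively on this set, so the covering is connected.
Thus $\Gamma_\rho$ is irreducible, and so is its image $C_\rho$.
\end{proof}

\begin{corollary}\label{corcount}
Assume that $\rho$ has monodromy group $\Sn_{d+1}$ and exactly $r+2$ critical values.
Assume that over the $l$-th of them, $1\le l\le r$, there are exactly $n_l$ critical points, all of index $3$,
and that over each of the last two there is exactly one critical point, of index $2$.
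Then $C_\rho$ is an irreducible curve of degree $d$ whose singularities are exactly
$\sum_{l=1}^r\binom{n_l}{2}$ ordinary triple points.
\end{corollary}

\begin{proof}
The curve is irreducible by Proposition \ref{propirred}, and smooth at its points on $Q$ by Proposition \ref{proplocal}(ii).
By Proposition \ref{proplocal}(i), its singular points outside $Q$ correspond bijectively to the unordered pairs
of distinct critical points with the same value. At each of them the germ is $u^3=v^3$.
\end{proof}

\section{Lower and upper bounds, and proofs of the main results}\label{secproofs}

\subsection{An existence theorem and an inequality}
For $d\ge2$ and $i\in\{0,1,2\}$, put
$$J_i=\{\,j\mid 1\le j\le d-1,\ j\equiv i \bmod 3\,\},\qquad k_i=|J_i| .$$
The numbers $k_0,k_1,k_2$ add up to $d-1$ and differ from each other by at most one.

\begin{theorem}[Existence of rational functions, cf.\ Section \ref{seccovers}]\label{thmcovers}
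Let $d\ge2$. Choose a partition of each of $k_0,k_1,k_2$ into positive parts, and let $n_1,\dots,n_r$ be
the list of all the parts. Then there is a rational function of degree $d+1$ which satisfies the assumptions of
Corollary {\rm\ref{corcount}} with these numbers.
\end{theorem}

\begin{theorem}[Miyaoka--Yau type inequality, cf.\ \cite{hirzebruch86} and Section \ref{secmiyaoka}]\label{thmupper}
If a reduced plane curve of degree $d\ge5$ has only simple singularities, and $N$ of them have type $\mathsf S$, then
\begin{equation}\label{equpper}
N\cdot\nu(\mathsf S)\le\frac56\,(d+1)^2 .
\end{equation}
\end{theorem}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem {\rm\ref{mainthm1}}]
The upper bound is \eqref{eqgenus}. For the lower bound, apply Theorem \ref{thmcovers} with each non-zero $k_i$
taken as a single part. By Corollary \ref{corcount} we get an irreducible curve $C_d$ of degree $d$ whose singularities are
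$N_d=\sum_i\binom{k_i}2$ ordinary triple points.

Write $d-1=3k+\varepsilon$ with $\varepsilon\in\{0,1,2\}$.
Then $\varepsilon$ of the $k_i$ equal $k+1$ and the others equal $k$, so $N_d=3\binom k2+\varepsilon k$. Hence
$$(d-2)(d-3)=(3k+\varepsilon-1)(3k+\varepsilon-2)=6N_d+(\varepsilon-1)(\varepsilon-2).$$
The last term is $0$ or $2$. Therefore
\begin{equation}\label{eqNd}
N_d=\left\lfloor\frac{(d-2)(d-3)}6\right\rfloor\ge\frac{(d-1)(d-4)}6 ,
\end{equation}
which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{mainthm2}}]
The hypothesis forces $d\ge144$. Put
$$k=\left\lfloor\frac{d-1}3\right\rfloor,\qquad t=\big\lceil\sqrt{2k}\,\big\rceil,\qquad K=k-t .$$
Then $(d-3)/3\le k\le d/3$, $t\le\sqrt d$ and $K\ge2$. It follows that
$$3\binom K2\ge\frac32k^2-3kt-\frac32k\ge\frac{(d-3)^2}6-d^{3/2}-\frac d2\ge\frac{d^2}6-2d^{3/2}\ge N .$$
So we can write $N=q\binom K2+N'$ with $q\in\{0,1,2\}$ and $0\le N'\le\binom K2$.
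Let $c$ be the largest integer in $[1,K]$ with $\binom c2\le N'$, and put $R=N'-\binom c2$. Then $0\le R<c\le k$.
Since $\binom12=0$, we have found integers $u_0,u_1,u_2\in[1,K]$ with
$$N=\binom{u_0}2+\binom{u_1}2+\binom{u_2}2+R .$$

By the theorem of Gauss, every non-negative integer is a sum of three triangular numbers.
Hence $R=\sum_i\binom{v_i}2$ for some positive integers $v_0,v_1,v_2$.
Each $v_i$ is at most $t$, because $\binom{t+1}2>t^2/2\ge k>R$. Thus $u_i+v_i\le k\le k_i$.

Now partition $k_i$ into $u_i$, $v_i$ and $k_i-u_i-v_i$ parts equal to $1$.
Theorem \ref{thmcovers} and Corollary \ref{corcount} give an irreducible curve of degree $d$ whose singularities are exactly
$\sum_i\binom{u_i}2+\sum_i\binom{v_i}2=N$ ordinary triple points.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{mainthm3}}]
The equality holds for $A_1$ because a general rational curve of degree $d$ has $(d-1)(d-2)/2$ nodes.
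It holds for $D_4$ by Theorem \ref{mainthm1}.

Let $\mathsf S$ be any other simple type. By \eqref{equpper}, the upper limit is at most $5/(6\nu(\mathsf S))$.
It is therefore enough to show that $\nu(\mathsf S)>5\delta/3$. By \eqref{eqnu}, this is equivalent to
\begin{equation}\label{eqcases}
\frac\delta3>r-2+\frac1{|G|}.
\end{equation}
If $r=1$, the right-hand side is negative.
If $r=2$, then $\delta\ge2$ since $\mathsf S\ne A_1$, and the right-hand side is at most $1/2$.
If $r=3$, then $\mathsf S=D_{2l}$ with $l\ge3$, so $\delta=l+1\ge4$ and $|G|\ge16$.
Thus \eqref{eqcases} holds in every case.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary {\rm\ref{corH}}]
For the curves $C_d$ above, $H(C_d)=d^2/N_d-9$, which tends to $-3$ by \eqref{eqNd}.
We have $H(C_d)<-2$ if and only if $7N_d>d^2$. By \eqref{eqNd} this holds when $d^2-35d+28>0$, hence for all $d\ge35$.

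Conversely, let $C$ be irreducible of degree $d$, with $s\ge1$ singular points of multiplicities $m_i\le3$.
The genus formula gives $\sum m_i(m_i-1)\le(d-1)(d-2)<d^2$. So $d^2-\sum m_i^2>-\sum m_i\ge-3s$, that is, $H(C)>-3$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{corsurface}}]
A curve in $|dL|$ has arithmetic genus $d^2L^2/2+O(d)$, which gives the upper bound.

For the lower bound, choose a finite morphism $\varphi:X\to\bbp^2$ with $\varphi^*\mathcal O(1)=\mathcal O_X(L)$.
Its degree is $L^2$. Let $C$ be a general translate of $C_d$ under $\mathrm{PGL}_3$, and let $\widetilde C$ be its normalization.
Then $\varphi$ is \'etale over the singular points of $C$.
By Kleiman's transversality theorem \cite{kleiman74}, the fibre product
$W=\widetilde C\times_{\bbp^2}X$ is smooth of pure dimension one.

The theorem of Fulton and Hansen \cite{fh79} says that if a morphism from an irreducible projective variety to
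$\bbp^n\times\bbp^n$ has image of dimension greater than $n$, then the inverse image of the diagonal is connected.
Applied to $\widetilde C\times X\to\bbp^2\times\bbp^2$, it shows that $W$ is connected, and hence irreducible.

The morphism $W\to\varphi^*C$ is surjective, and it is an isomorphism over the smooth locus of $C$.
Therefore $\varphi^*C\in|dL|$ is reduced and irreducible, and its singularities are exactly $N_dL^2$ ordinary triple points.
\end{proof}

\section{Rational functions with many critical points of index three}\label{seccovers}
We now prove Theorem \ref{thmcovers} by writing down the monodromy.

In $\Sn_{d+1}$, let $s_j$ be the transposition $(j,\,j+1)$ for $1\le j\le d$, and put $s_0=s_{d+1}=1$. Define
$$c_j=s_js_{j+1},\qquad 0\le j\le d .$$
Thus $c_0=s_1$ and $c_d=s_d$ are transpositions, while for $1\le j\le d-1$ the permutation $c_j$ is the $3$-cycle
$j\mapsto j+1\mapsto j+2\mapsto j$.
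Both factors of $c_j$ are supported in $\{j,j+1,j+2\}$.
These sets are disjoint for distinct indices in the same class modulo $3$. We may therefore define
$$h_i=\prod_{\substack{0\le j\le d\\ j\equiv i\bmod3}}c_j,\qquad i\in\mathbb Z/3 .$$

\begin{proposition}\label{propperm}
One has $h_0h_1h_2=1$. The elements $h_0,h_1,h_2$ and $c_0$ generate $\Sn_{d+1}$.
\end{proposition}

\begin{proof}
For $i\in\mathbb Z/3$, let $a_i$ be the product of all $s_j$ with $j\equiv i \bmod 3$.
The factors have disjoint supports, so $a_i^2=1$.
If $j\ne j'$ are congruent modulo $3$, then each of $s_j,s_{j+1}$ commutes with each of $s_{j'},s_{j'+1}$.
Since $s_0=s_{d+1}=1$, this gives $h_i=a_ia_{i+1}$. Hence
$$h_0h_1h_2=(a_0a_1)(a_1a_2)(a_2a_0)=1 .$$

Let $1\le j\le d-1$ and $i\equiv j\bmod 3$. Then $h_i$ sends $j$ to $j+1$ and $j+1$ to $j+2$, so
$h_is_jh_i^{-1}=s_{j+1}$. Starting from $s_1=c_0$, we see that the group in question contains $s_1,\dots,s_d$.
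These generate $\Sn_{d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thmcovers}}]
Divide each $J_i$ into blocks whose sizes are the chosen parts of $k_i$.
For a block $I$, put $c_I=\prod_{j\in I}c_j$. This is a product of $|I|$ disjoint $3$-cycles.
The permutation $h_i$ is the product of the $c_I$ with $I\subseteq J_i$, together with $c_0$ if $i\equiv0$,
and with $c_d$ if $i\equiv d$.

Substituting these factorizations into $h_0h_1h_2=1$, we obtain a tuple of $r+2$ permutations with product $1$.
It consists of $c_0$, $c_d$ and one permutation $c_I$ for each block.
The group it generates contains $h_0,h_1,h_2$ and $c_0$, so it is $\Sn_{d+1}$ by Proposition \ref{propperm}.
The indices add up to
$$2(k_0+k_1+k_2)+2=2d=2(d+1)-2 .$$
Theorem \ref{thmriemann} now gives the required rational function.
\end{proof}

\section{A Miyaoka--Yau type inequality for plane curves}\label{secmiyaoka}
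For completeness we recall how Theorem \ref{thmupper} follows from Miyaoka's theorem.

\begin{theorem}[{Miyaoka \cite[Corollary 1.3]{miyaoka84}}]\label{thmmiyaoka}
Let $Y$ be a projective surface whose singularities are rational double points of types $\mathsf S_1,\dots,\mathsf S_s$,
and let $\widetilde Y$ be its minimal resolution. If $K_{\widetilde Y}$ is nef, then
$$\sum_{i=1}^s\nu(\mathsf S_i)\le\chit(\widetilde Y)-\frac13K_{\widetilde Y}^2 .$$
\end{theorem}

\begin{proof}[Proof of Theorem {\rm\ref{thmupper}}]
If $d$ is odd, add a general line to the curve. This creates only nodes.
In either case we obtain a curve with only simple singularities, of degree $2n$, where $3\le n\le(d+1)/2$.
Let $Y$ be the double plane branched along it.
The canonical bundle of $\widetilde Y$ is the pull-back of $\mathcal O(n-3)$, so it is nef. The usual formulas for double covers give
$$K_{\widetilde Y}^2=2(n-3)^2,\qquad\chit(\widetilde Y)=4n^2-6n+6 .$$
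All the numbers $\nu$ are positive. Hence Theorem \ref{thmmiyaoka} yields
$$N\cdot\nu(\mathsf S)\le\frac{10}3n^2-2n\le\frac56(d+1)^2 ,$$
as required.
\end{proof}

\section{An example and points of higher multiplicity}\label{secexamples}

\begin{example}
Take $d=35$, so that $(k_0,k_1,k_2)=(11,12,11)$. The function $\rho$ has degree $36$ and five critical values.
The curve $C_{35}$ has $55+66+55=176$ ordinary triple points, and its geometric genus is $561-528=33$. Its $H$-constant is
$$H(C_{35})=\frac{1225-1584}{176}=-\frac{359}{176}<-2 .$$
By \eqref{eqexpected}, a family of the expected dimension allows at most $166$ triple points in this degree.
\end{example}

The construction extends to ordinary points of any multiplicity, if other singularities are permitted.

\begin{proposition}\label{prophigher}
Fix $m\ge4$. As $d\to\infty$, there are irreducible plane curves of degree $d$ with at least
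$$\left(\frac1{m^2}+\frac{2}{m^2(m-1)^2}-o(1)\right)d^2$$
ordinary $m$-fold points.
\end{proposition}

\begin{proof}
We first construct, for each $j\ge1$, a rational function $\psi_j$ of degree $m^j$ with two properties:
all its critical points have index $m$ and lie over $\{0,1,\infty\}$, and every point over $0$ or $\infty$ is critical.
By the Hurwitz formula, such a function has
$$q_j=\frac{2(m^{j-1}-1)}{m-1}$$
critical points over $1$. Hence it has $m^j-mq_j\ge2$ unramified points over $1$.
Start with $\psi_1(z)=z^m$. Given $\psi_j$, choose a M\"obius transformation $M$ which sends $0$ and $\infty$
to two unramified points over $1$, and put $\psi_{j+1}(z)=\psi_j(M(z^m))$. Both properties are preserved.

Now fix $j$, let $d\ge m^j$, and put $a=\lfloor d/m^j\rfloor$.
Choose a rational function $\chi$ of degree $a$ with no critical value in $\psi_j^{-1}(\{0,1,\infty\})$.
Then $\rho_0=\psi_j\circ\chi$ has degree $n=am^j\le d$.
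It has $am^{j-1}$ points of index $m$ over each of $0$ and $\infty$, and $aq_j$ such points over $1$.

Regard a monodromy tuple of $\rho_0$ as a tuple in $\Sn_{d+1}$.
For each $l$ with $n<l\le d+1$, append two copies of the transposition $(1,\,l)$.
The product is still $1$, and the indices add up to $2d$.
Since the monodromy group of $\rho_0$ is transitive on $\{1,\dots,n\}$, the new group contains every transposition
$(i,\,l)$ with $i\le n<l$. These generate $\Sn_{d+1}$.

Let $\rho$ be the rational function given by Theorem \ref{thmriemann}.
By Propositions \ref{proplocal} and \ref{propirred}, the curve $C_\rho$ is irreducible of degree $d$ and has at least
$$2\binom{am^{j-1}}2+\binom{aq_j}2$$
ordinary $m$-fold points. Divide by $d^2$, let $d\to\infty$, and then let $j\to\infty$. This gives the stated constant.
\end{proof}

\end{document}
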